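\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\newcommand{\Var}{\operatorname{Var}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{The L\'evy Map: A sharp time limit for the generation of independent
L\'evy flights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The L\'evy Map is an area-preserving map that was proposed, on the basis of a
resonance-overlap estimate and numerical tests, as a source of pseudo-random
flights with density $P(\ell)\sim\ell^{-(1+\alpha)}$, $0<\alpha<2$. We prove
when it is such a source. Let the initial condition be uniformly distributed,
the kick amplitude $\omega$ be large, and the flights be recorded with a
fixed, sufficiently fine relative precision. Then the total variation distance
between $N\ge2$ successive flights and $N$ independent ones is of exact order
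$\min\{1,\sqrt{N/\omega}\}$. Thus the flights asymptotically pass every
statistical test if and only if $N=o(\omega)$, and in this range the
trajectory converges to $\alpha$-stable L\'evy motion. Along infinite orbits
the mean error of the statistics is $O(\omega^{-1/2})$, although ergodicity
fails for arbitrarily large $\omega$. The method also extends the central
limit theorem for the Standard Map with parameter $K$ from times $o(K^{1/4})$
to times $o(K)$.
\end{abstract}
\maketitle

\section{Introduction and motivation}

A L\'evy flight is a random walk whose steps have two properties: they are
independent, and their density has the tail $P(\ell)\sim\ell^{-(1+\alpha)}$
with $0<\alpha<2$. Together, these make the rescaled walk converge to an
$\alpha$-stable process. Stable laws can also be produced by deterministic
dynamics. Examples are superpositions of chaotic orbits \cite{U98}, expanding
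and intermittent interval maps \cite{TK10,GM20}, and billiards with cusps
\cite{JPZ18}.

A particularly simple Hamiltonian candidate is the \emph{L\'evy Map}, which
M\'endez-Berm\'udez, de Oliveira, and Leonel \cite{MOL14} obtained by
generalizing the collision map of a rippled billiard:
\begin{equation}
M_\alpha:\quad \theta_{n+1}=\theta_n-2\omega\sin x_n\ ,\qquad
x_{n+1}=x_n+\gamma|\alpha\theta_{n+1}|^{-1/\alpha}\ ,
\end{equation}
with $\omega,\gamma>0$. Using Chirikov's criterion \cite{C79}, they estimated
that chaos is global for
\begin{equation}
\omega\gtrsim\frac{\gamma^\alpha}{2(2\pi)^{\alpha+1}}\ .
\label{chirikov}
\end{equation}
They argued that $\theta$ then has the constant density $1/\pi$ and that the
flights $\ell_n=x_n-x_{n-1}$ can serve as pseudo-random numbers, and they
tested this numerically at $\omega=1$.

In accordance with that density, we take $\theta$ modulo $\pi$. With
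$u=\theta/\pi\in(0,1]$, $\lambda=2\omega/\pi$, and
$\ell_0=\gamma(\alpha\pi)^{-1/\alpha}$, the map reads
\begin{equation}
u_{n+1}=u_n-\lambda\sin x_n \pmod 1\ ,\qquad x_{n+1}=x_n+f(u_{n+1})\ ,\qquad
f(u)=\ell_0u^{-1/\alpha}\ .
\label{map}
\end{equation}
Each of the two shears preserves area. So, if $(x_0,u_0)$ is uniform on the
torus, with $x$ taken modulo $2\pi$, then so are $(x_n,u_n)$ and
$(x_n,u_{n+1})$. Every flight $\ell_n=f(u_n)$, $n\ge1$, then has the density
$\alpha\ell_0^\alpha\ell^{-(1+\alpha)}$ on $\ell\ge\ell_0$, even when
$\omega=0$.

The difficulty therefore lies in the independence of the flights, and
condition (\ref{chirikov}) does not provide it. Indeed, for integer
$\kappa\neq0$,
\begin{equation}
\av{e^{2\pi i\kappa(u_{n+1}-u_n)}}=J_0(4\kappa\omega)\ ,
\label{bessel}
\end{equation}
a Bessel correlation of the kind known from the Standard Map \cite{RW80}. For
independent flights this average vanishes, whereas at $\omega=\kappa=1$ it is
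$J_0(4)\approx-0.40$. This raises two questions. How many flights can be drawn
from $M_\alpha$ before some test tells them from independent ones? And does
$x_n$ really follow a stable law?

The results quoted above do not apply, because hyperbolicity is lost where
$\cos x$ is close to zero. The closest rigorous work concerns the Standard Map
with a large parameter $K$, which has the same obstruction. Blumenthal
\cite{B17} proved finite-time mixing estimates for it. For smooth functions of
the position, Blumenthal, De~Simoi, and Zhang \cite{BDZ18} proved that
two-point correlations are small up to times $o(K^{3/4})$ and that the central
limit theorem holds up to times $o(K^{1/4})$; see also \cite{DFO26}. The
metric entropy of that map was recently shown to be positive \cite{OAI26} and
equal to $\ln K+O(1)$ \cite{S26}. These results do not describe the joint law
of a long sequence of outputs, and they do not treat a singular twist or heavy
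tails.

Here we answer both questions. Let $d_N$ be the total variation distance
between $N$ successive flights and $N$ independent ones, both recorded with
relative precision $\eta$ and with no upper cutoff. Our main result is that,
for every small $\eta$, all large $\omega$, and all $N\ge2$,
\begin{equation}
c_\eta\min\bigl\{1,\sqrt{N/\omega}\bigr\}\ \le\ d_N\ \le\
C_\eta\min\bigl\{1,\sqrt{N/\omega}\bigr\}\ ,
\label{main}
\end{equation}
with positive constants that do not depend on $N$ or $\omega$. We prove the
upper bound in Sec.~\ref{joint}, prove the lower bound in Sec.~\ref{onset},
and deduce the stable law in Sec.~\ref{generator}.

\section{Derivation of the joint law of the flights}
\label{joint}

As in Refs.~\cite{B17,BDZ18}, we follow densities carried by curves, which is
Dolgopyat's method of standard pairs \cite{D04}. Two changes allow us to reach
times $o(\omega)$. First, we control the densities by a bounded-variation
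inequality of Lasota--Yorke type \cite{LY73}, so that only a mass
$O(1/\omega)$ is discarded at each step. Second, we add the errors of
successive steps in relative entropy, where they enter squared.

In this section the amplitude may depend on time,
$\lambda_n=2\omega_n/\pi$, and we write
$\Lambda=\sum_{n=0}^{N-1}1/\lambda_n$. The symbol $\Var$ always means the
total variation of a function, taken over $\mathbb R$ unless an interval is
indicated. The norm $\|g\|_I=\sup_I|g|+\Var_Ig$ is submultiplicative and is
unchanged by monotone changes of variable. The positive constants $C$ and $c$
depend only on $\alpha$ and $\gamma$.

Our assumptions are the following.
\begin{itemize}
\item[(i)] The point $(x_0,u_0)$ is uniform on $[-\pi/2,3\pi/2)\times(0,1]$.
\item[(ii)] At each time $n\ge1$ a label $Y_n$ is recorded. Given the orbit,
the labels are independent, and $Y_n=j$ with probability $\psi_j(u_n)$. Each
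$\psi_j$ vanishes outside an interval $U_j$ on which $f$ is bounded and $C^1$,
and $\|\psi_j\|_{U_j}\le3$.
\item[(iii)] With $q_j=\int_0^1\psi_j\,du>0$ and $\beta_j=\|1/f'\|_{U_j}$, the
two numbers
\[
D=\max\Bigl\{1,\ \sup_j\frac{\beta_j}{q_j}\Bigr\}\ ,\qquad
S=\sum_j\sqrt{q_j}
\]
are finite.
\end{itemize}

We need two examples, both based on the grid $g_j=\ell_0(1+\eta)^j$, where
$j\ge0$ and $0<\eta\le1$. Suppose that $g_j\le\ell_n<g_{j+1}$.
\emph{Rounding down} records $j$. \emph{Unbiased rounding} records $j+1$ with
probability $(\ell_n-g_j)/(g_{j+1}-g_j)$, and $j$ otherwise. Put
$t_j=(1+\eta)^{-\alpha j}$. Both rules satisfy (ii) with
$U_j=[t_{j+1},t_{j-1}]\cap(0,1]$. Since $\psi_j\ge1/2$ for
$g_j\le\ell\le g_j(1+\eta/2)$, we have $c\eta t_j\le q_j\le|U_j|\le C\eta t_j$.
Since $|1/f'|=(\alpha/\ell_0)u^{1+1/\alpha}$ is monotone, $\beta_j\le Ct_j$.
Hence
\begin{equation}
D\le C\eta^{-1}\ ,\qquad S\le C\eta^{-1/2}\ .
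\label{DS}
\end{equation}

Let $P_N$ be the law of $(Y_1,\dots,Y_N)$, let $Q_N$ be the law of $N$
independent labels with probabilities $q_j$, and let
$d_N=d(P_N,Q_N)=\sup_\Omega|P_N(\Omega)-Q_N(\Omega)|$. Set
\[
W=128D\ ,\qquad A=48W\ .
\]
We shall prove that
\begin{equation}
d_N\le68\,W\sqrt{S\Lambda}\ .
\label{general}
\end{equation}
Because $S\ge1$, this is trivial if $\Lambda>1$ or if some $\lambda_n<A^2$. So
we assume $\Lambda\le1$ and $\lambda_n\ge A^2$, and we drop the index of
$\lambda_n$ when discussing a single step. We call $x_n$ \emph{critical} if
$\lambda|\cos x_n|<A$. Since $x_n$ is uniform modulo $2\pi$,
\begin{equation}
\Pr(|\cos x_n|<t)\le t\qquad(t>0)\ .
\label{strip}
\end{equation}

Three elementary inequalities will be used for functions $\rho\ge0$ of bounded
support:
\begin{align}
\Var(\rho\,g\,1_I)&\le\|g\|_I\Var\rho\ ,\label{V1}\\
\sum_k\Var(\rho\,1_{I_k})&\le3\Var\rho+2\int\rho\ ,\label{V2}\\
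\Bigl|\sum_{k\in\mathbb Z}\rho(u+k)-\int\rho\Bigr|&\le\Var\rho\ .\label{V3}
\end{align}
Here $I$ is an interval and the $I_k$ are disjoint intervals of length at
least one. The first follows from the product rule, since
$\Var(\rho1_I)\le\Var\rho$ and $\sup\rho\le\frac12\Var\rho$. The other two
hold because, on any interval, $\rho$ differs from its mean by at most its
variation there.

A \emph{strand} is a measure $\rho(x)\,dx$ carried by a $C^1$ graph
$u=h(x)$, $x\in I$. We require that the interval $I$ lie in one half-period
$[k\pi-\pi/2,k\pi+\pi/2)$, that $\rho\ge0$ vanish outside $I$, and that
$\|h'\|_I\le2D$. For a finite family of strands, let $m$ be the total mass and
$V$ the sum of the numbers $\Var\rho$. The family is \emph{regular} if
$V\le Wm$. Given $u_0$, the initial law is a regular family of two horizontal
strands, with $m=1$ and $V=2/\pi$.

\emph{The kick.} Fix $B\ge A$, and keep only the part of a strand where
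$a(x)=\lambda|\cos x|\ge B$. This is an interval $I_B$. By (\ref{strip}), the
mass removed is at most $\frac12\Var\rho\cdot\pi B/\lambda$. So the mass
$m(B)$ that is kept from a family satisfies
\begin{equation}
m-m(B)\le2BV/\lambda\ .
\label{lost}
\end{equation}
Before reduction modulo one, the new value of $u$ is
$G(x)=h(x)-\lambda\sin x$. On $I_B$ we have $|G'|\ge a/2$, and therefore
\[
\Bigl|\frac1{G'(x)}-\frac1{G'(y)}\Bigr|\le
\frac{4|h'(x)-h'(y)|}{B^2}+4\Bigl|\frac1{a(x)}-\frac1{a(y)}\Bigr|\ .
\]
The function $1/a$ has at most two monotone pieces, so its variation is at
most $2/B$. It follows that
\begin{equation}
\|1/G'\|_{I_B}\le\frac2B+\frac{8D}{B^2}+\frac8B\le\frac{12}B\ .
\label{Gprime}
\end{equation}
Let $\xi$ be the inverse of $G$ on $I_B$. By (\ref{V1}), the image density
$\sigma=(\rho/|G'|)\circ\xi$ obeys $\Var\sigma\le12\Var\rho/B$. By (\ref{V3}),
the density of the new $u$, summed over the family, is then everywhere within
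$12V/B$ of $m(B)$. Thus the part $m_j(B)$ of the kept mass that receives the
label $j$ satisfies
\begin{equation}
|m_j(B)-q_jm(B)|\le12q_jV/B\ .
\label{equi}
\end{equation}

\emph{The flight.} Take a regular family, remove its critical points, apply
the map, and multiply by $\psi_j(u)$. We claim that the result is again a
regular family.

Write $m'=m(A)$ and $m_j=m_j(A)$. Equation (\ref{lost}) and $\lambda\ge A^2$
give $m'\ge m/2$. Together with (\ref{equi}), this yields
\begin{equation}
V\le2Wm'=Am'/24\ ,\qquad m_j\ge q_jm'/2\ .
\label{masses}
\end{equation}
For each strand and each integer $k$, the image contains the curve
$x'=\xi(u+k)+f(u)$, where $u$ runs over the interval $U_j\cap(G(I_A)-k)$. On
this interval (\ref{Gprime}) gives $\|\xi'/f'\|\le12\beta_j/A\le1/2$, because
$\beta_j\le D$. So $x'$ is strictly monotone in $u$, and a geometric series
shows that
\begin{equation}
H=\frac{du}{dx'}=\frac{1/f'}{1+\xi'/f'}\qquad\mbox{satisfies}\qquad
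\|H\|\le2\beta_j\le2D\ .
\label{slope}
\end{equation}
This is the bound required of the slope of a strand. The density in $x'$ is
$\sigma(u+k)\psi_j(u)|H|$. By (\ref{V1}) and (\ref{V2}), the variations of
these densities add up to at most $6\beta_j(36V/A+2m')$. We now cut the curves
at the ends of the half-periods and use (\ref{V2}) again. By (\ref{masses}),
the resulting family has variation
\[
V_j\le18\beta_j\Bigl(\frac{36V}A+2m'\Bigr)+2m_j\le63\beta_jm'+2m_j
\le(126D+2)m_j\le Wm_j\ ,
\]
which proves the claim. The bound is uniform in $j$, so arbitrarily long
flights are included.

\emph{The next label.} Let $E_n$ be the event that none of
$x_0,\dots,x_{n-1}$ is critical. By induction, the law of $(x_n,u_n)$, given
$u_0$, $E_n$, and $Y_1,\dots,Y_n$, is a regular family. Condition further on
$E_{n+1}$, and write the conditional probability of $Y_{n+1}=j$ as
$m_j/m'=q_j+\epsilon_j$.

For $B\ge A$, let $\nu_j=[m_j-m_j(B)]/m'$. This is the conditional probability
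that $Y_{n+1}=j$ and $\lambda|\cos x_n|<B$. Let $\nu=\sum_j\nu_j$. From
(\ref{lost}), (\ref{equi}), and (\ref{masses}) we get
\begin{equation}
|\epsilon_j|\le\nu_j+q_j\nu+\frac{24Wq_j}B\ ,\qquad
\nu\le\frac{4WB}\lambda\ .
\label{eps}
\end{equation}
We use this with two values of $B$. The first is
$B=\max\{A,\sqrt{\lambda q_j}\}$. Since $\nu=0$ when $B=A$, it gives, for
every history,
\begin{equation}
|\epsilon_j|\le32W\sqrt{q_j/\lambda}\ .
\label{worst}
\end{equation}
The second is $B=\sqrt\lambda$, for which we average over histories, setting
$\epsilon_j=\nu_j=0$ outside $E_{n+1}$. Without conditioning, $x_n$ modulo
$2\pi$ and $u_{n+1}$ are independent and uniform. So (\ref{strip}) gives
$\av{\nu_j}\le q_j/\sqrt\lambda$ and $\av\nu\le1/\sqrt\lambda$, and hence
$\av{|\epsilon_j|}\le25Wq_j/\sqrt\lambda$. Multiplying by (\ref{worst}), we
obtain
\begin{equation}
\Bigl\langle\sum_j\frac{\epsilon_j^2}{q_j}\Bigr\rangle\le
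\frac{800W^2S}\lambda\ .
\label{chi}
\end{equation}

\emph{The whole sequence.} Define $\tilde Y_n=Y_n$ on $E_n$, and let
$\tilde Y_n$ be a fresh independent sample from $(q_j)$ otherwise. Let
$\tilde P_N$ be the law of $(\tilde Y_1,\dots,\tilde Y_N)$. By (\ref{strip}),
\begin{equation}
d(P_N,\tilde P_N)\le1-\Pr(E_N)\le A\Lambda\ .
\label{killed}
\end{equation}
Let ${\cal F}_n$ be the $\sigma$-field generated by $u_0$,
$\tilde Y_1,\dots,\tilde Y_n$, and $E_1,\dots,E_{n+1}$. Given ${\cal F}_n$,
the label $\tilde Y_{n+1}$ has probabilities $q_j+\epsilon_j$.

The relative entropy $\KL(P,Q)=\sum P\ln(P/Q)$ satisfies the standard
inequalities \cite{T09}
\begin{equation}
\max\Bigl\{2d(P,Q)^2,\ \sum\bigl(\sqrt P-\sqrt Q\bigr)^2\Bigr\}\le\KL(P,Q)
\le\sum\frac{(P-Q)^2}Q\ .
\label{info}
\end{equation}
By the chain rule, $\KL(\tilde P_N,Q_N)$ is the sum of the mean relative
entropies of the labels, each conditioned on the earlier labels. By convexity,
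conditioning on all of ${\cal F}_n$ can only increase these terms. So
(\ref{chi}) gives
\begin{equation}
\KL(\tilde P_N,Q_N)\le800W^2S\Lambda\ .
\label{KLbound}
\end{equation}
Therefore $d_N\le20W\sqrt{S\Lambda}+48W\Lambda$, which proves (\ref{general}).

Inserting (\ref{DS}), we conclude that, \emph{for either rounding rule, every
$0<\eta\le1$, every $N$, and all positive amplitudes,}
\begin{equation}
d_N\le C\eta^{-5/4}\Bigl(\sum_{n=0}^{N-1}\frac1{\omega_n}\Bigr)^{1/2}\ .
\label{upper}
\end{equation}
For constant $\omega$ this is the upper bound in (\ref{main}).

Only (i)--(iii) were used to prove (\ref{general}). It therefore also holds
for the rippled-billiard map, where $f(u)\propto\cot\pi u$, and for flights of
both signs, where $f(u)=\ell_+u^{-1/\alpha}-\ell_-(1-u)^{-1/\alpha}$ with
$\ell_\pm>0$. In these cases $|1/f'|$ is unimodal and is
$O(\min\{u,1-u\})$, so one takes cells $U_j$ that shrink geometrically towards
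both ends of $(0,1)$.

\section{Onset of correlations}
\label{onset}

We now show that the correlation (\ref{bessel}) becomes detectable when $N$ is
comparable to $\omega$. In this section $\lambda\ge A^2$ is constant, the
flights are rounded down, and the constants may also depend on $\eta$ and on
the block length $r$ introduced next.

Let $\varphi$ be a function of $r$ labels with $|\varphi|\le1$ and with zero
mean under $Q_r$. Put
\[
T=\sum_{n=1}^M\varphi(Y_n,\dots,Y_{n+r-1})\ ,
\]
and define $\tilde T$ in the same way from the $\tilde Y_n$. In the Appendix
we prove that, if $M\le\lambda$ is a power of two, then
\begin{equation}
\bigl\langle\tilde T^4\bigr\rangle\le CM^2\ ,\qquad
\bigl\langle|T-\tilde T|\bigr\rangle\le C\sqrt M\,(M/\lambda)^{3/4}\ .
\label{sums}
\end{equation}
The first bound holds for independent labels as well.

We first check that (\ref{bessel}) survives the rounding. The pair
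$(u_n,u_{n+1})$ has density $p(u'-u)$, where $p$ is the density of
$-\lambda\sin x$ modulo one. Apply the kick estimate to the two initial
strands with $B=\sqrt\lambda$. By (\ref{strip}) the mass removed is at most
$\lambda^{-1/2}$, so
\[
\int_0^1|p-1|\,du\le\Bigl(\frac{24}\pi+2\Bigr)\lambda^{-1/2}
\le10\lambda^{-1/2}\ .
\]
For $\kappa=1$ or $2$, let $z_j$ be the mean of $e^{2\pi i\kappa u}$ over the
cell $(t_{j+1},t_j]$, and let
$\varphi(j,j')=\operatorname{Re}(\bar z_jz_{j'})$. The cells have length at
most $2\eta$. So, as a function of $(u,u')$, $\varphi$ is within $16\pi\eta$
of $\cos2\pi\kappa(u'-u)$. Both functions have zero integral over the unit
square, whence
\[
\bigl|\av{\varphi(Y_n,Y_{n+1})}-J_0(2\pi\kappa\lambda)\bigr|\le
160\pi\eta\,\lambda^{-1/2}\ .
\]
Now $J_0(z)=\sqrt{2/(\pi z)}\,[\cos(z-\pi/4)+O(1/z)]$, and the periodic
functions $\cos(z-\pi/4)$ and $\cos(2z-\pi/4)$ have no common zero. Hence
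there is an absolute constant $\eta_0>0$ such that, for $\eta\le\eta_0$ and
every large $\lambda$, one of the two values of $\kappa$ gives
\begin{equation}
\bigl|\av{\varphi(Y_n,Y_{n+1})}\bigr|\ge c\lambda^{-1/2}\ .
\label{signal}
\end{equation}

With this $\varphi$, regard $Z=T/\sqrt M$ as a function of $M+1$ labels. Write
$\tilde P=\tilde P_{M+1}$, $Q=Q_{M+1}$, and $s=\sqrt{M/\lambda}$. Then
$\av Z_Q=0$, while (\ref{sums}) and (\ref{signal}) give
$|\av Z_{\tilde P}|\ge cs-Cs^{3/2}$. Let $Z_R$ be $Z$ clipped to $[-R,R]$, and
let $\Psi=Z-Z_R$, so that $\Psi^2\le Z^4/R^2$. The Cauchy--Schwarz inequality,
together with (\ref{info}), (\ref{KLbound}), and (\ref{sums}), gives
\[
\bigl|\av\Psi_{\tilde P}-\av\Psi_Q\bigr|\le\KL(\tilde P,Q)^{1/2}
\bigl(2\av{\Psi^2}_{\tilde P}+2\av{\Psi^2}_Q\bigr)^{1/2}\le Cs/R\ .
\]
Consequently,
\[
2R\,d(\tilde P,Q)\ge\bigl|\av{Z_R}_{\tilde P}-\av{Z_R}_Q\bigr|
\ge cs-Cs^{3/2}-Cs/R\ .
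\]
Fix $R$ so large that the last term is at most $cs/2$ in size. By
(\ref{killed}), replacing $\tilde P$ with $P_{M+1}$ costs only $Cs^2$. So
there is $s_0\in(0,1]$ such that $d_{M+1}\ge cs$ whenever $s\le s_0$.

Finally, let $\lambda\ge s_0^{-2}$ and $N\ge2$, and take for $M$ the largest
power of two not exceeding $\min\{N-1,s_0^2\lambda\}$. Since $d_N$ is
nondecreasing in $N$, we obtain the lower bound in (\ref{main}). In
particular, \emph{for fixed $\eta\le\eta_0$ and $\omega\to\infty$, we have
$d_N\to0$ if and only if $N/\omega\to0$.}

The estimates (\ref{sums}) also control infinitely long orbits. Let $\varphi$
again be any function of $r$ labels as above. By Birkhoff's theorem its time
average $\overline\varphi$ exists for almost every initial condition, and it
equals the conditional expectation of $T/M$ on the invariant sets. Thus
$\av{|\overline\varphi|}\le\av{|T|}/M$. Choosing $\lambda/2<M\le\lambda$, we
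find
\begin{equation}
\av{|\overline\varphi|}\le C\omega^{-1/2}\ .
\label{forever}
\end{equation}
In words, \emph{the limiting frequency of any pattern of $r$ recorded flights
along a single orbit differs from its value for independent flights by
$O(\omega^{-1/2})$, on average over the initial condition.} By (\ref{signal}),
the exponent is optimal for $r\ge2$ and $\eta\le\eta_0$.

Equation (\ref{forever}) takes the place of the ergodicity assumed in
Ref.~\cite{MOL14}. Exact ergodicity can fail however well (\ref{chirikov}) is
satisfied, because $M_\alpha$ has accelerator modes like those of the Standard
Map \cite{C79}. Choose integers $l>\ell_0/2\pi$ and $1\le k<\lambda$, and
define a fixed point on the torus by
\[
f(u^*)=2\pi l\ ,\qquad\lambda\sin x^*=k\ ,\qquad\cos x^*<0\ .
\]
The Jacobian matrix there has trace $2-|f'(u^*)|\sqrt{\lambda^2-k^2}$. So the
point is elliptic for
\begin{equation}
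k<\lambda<\sqrt{k^2+16/f'(u^*)^2}\ ,
\label{windows}
\end{equation}
and its rotation number is Diophantine for almost every such $\lambda$. An
elliptic fixed point of an analytic area-preserving map with Diophantine
rotation number is Lyapunov stable \cite{R02}. For these $\lambda$, an open
set of orbits therefore stays near $(x^*,u^*)$ forever, with
$x_n=2\pi ln+O(1)$, and the map is not ergodic. The integer $k$, and hence
$\omega$, can be arbitrarily large.

\section{The L\'evy Map as a generator of L\'evy motion and L\'evy disorder}
\label{generator}

We turn to the exact trajectory, with no rounding. Let
\[
X_N(t)=\frac{x_{\lfloor Nt\rfloor}-x_0-\lfloor Nt\rfloor b_N}
{\ell_0N^{1/\alpha}}\ ,\qquad0\le t\le1\ ,
\]
where $b_N=0$ for $\alpha<1$, $b_N=\ell_0\ln N$ for $\alpha=1$, and
$b_N=\alpha\ell_0/(\alpha-1)$ for $\alpha>1$. Let $X_N^0$ be the same path
built from independent flights. By the classical functional limit theorem
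\cite{S57}, $X_N^0$ converges in law, in the Skorokhod $J_1$ topology, to an
$\alpha$-stable L\'evy motion $X$ with L\'evy measure
$\alpha y^{-1-\alpha}dy$ on $y>0$. We claim that, \emph{for every
$0<\alpha<2$,}
\begin{equation}
X_N\to X\quad\mbox{\emph{in law, whenever}}\quad N\to\infty
\quad\mbox{\emph{and}}\quad N/\omega\to0\ .
\label{stable}
\end{equation}

We use unbiased rounding as a tool. Given the flights, the errors
$e_n=g_{Y_n}-\ell_n$ are independent, have mean zero, and satisfy
$|e_n|\le\eta\ell_n$. We apply Kolmogorov's maximal inequality conditionally
on the flights, and then use only that each $u_n$ is uniform:
\begin{align*}
\Pr\Bigl(\max_{k\le N}\Bigl|\sum_{n=1}^ke_n\Bigr|>
\sqrt\eta\,\ell_0N^{1/\alpha}\Bigr)
&\le\Bigl\langle\min\Bigl\{1,\ \eta\sum_{n=1}^N(Nu_n)^{-2/\alpha}\Bigr\}
\Bigr\rangle\\
&\le\int_0^\infty\min\{1,\eta y^{-2/\alpha}\}\,dy
=\frac{2\eta^{\alpha/2}}{2-\alpha}\ .
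\end{align*}
The same bound holds for independent flights, and the laws of the two rounded
paths are within $d_N$ of each other. So any measurable functional $F$ with
$|F|\le1$ that is $1$-Lipschitz in the uniform norm obeys
\begin{equation}
\bigl|\av{F(X_N)}-\av{F(X_N^0)}\bigr|\le2\sqrt\eta+
\frac{8\eta^{\alpha/2}}{2-\alpha}+C\eta^{-5/4}
\Bigl(\sum_{n=0}^{N-1}\frac1{\omega_n}\Bigr)^{1/2}\ .
\label{paths}
\end{equation}
For constant $\omega$ and $\eta=(N/\omega)^{1/5}$, the right-hand side tends
to zero. The $J_1$ distance is at most the uniform distance, so this proves
(\ref{stable}).

One cannot in general keep $\omega$ fixed in (\ref{stable}). On the stable
orbits found in the windows (\ref{windows}), $X_N(1)$ tends to $0$ or to
$\pm\infty$. These orbits have positive probability, which rules out a stable
limit.

The time limit disappears, however, if the amplitude grows, a device used for
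the Standard Map in Ref.~\cite{B17}. Suppose that $\sum_n1/\omega_n<\infty$.
Then (\ref{upper}) is uniform in $N$ and so holds for the entire infinite
sequence. For example, with $\omega_n=\omega(n+2)\ln^2(n+2)$, the infinite
output is within distance $C\eta^{-5/4}\omega^{-1/2}$ of an independent
sequence. Moreover, $X_N\to X$ for any fixed schedule of this kind. To see it,
omit the first $n_0$ flights from both paths, which changes them by $o(1)$ in
probability. Since $(x_{n_0},u_{n_0})$ is uniform, (\ref{paths}) then holds
with the sum starting at $n_0$. Now let $N\to\infty$, $n_0\to\infty$, and
$\eta\to0$, in this order.

Our last application is the one tested numerically in Ref.~\cite{MOL14}, a
tight-binding wire with L\'evy-type disorder \cite{FG10}. Keep $\omega$
constant and round down. Build the wire from the hopping integrals
$g_{Y_1},g_{Y_2},\dots$, stopping when their sum exceeds $L\ge\ell_0$. One
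flight longer than $2L$ completes the wire. So, for independent flights, more
than $N$ of them are needed with probability at most
$\exp[-N(\ell_0/2L)^\alpha]$. The laws of the two wires, and hence the laws of
their conductances, therefore differ in total variation by at most
\[
C\eta^{-5/4}\sqrt{N/\omega}+\exp[-N(\ell_0/2L)^\alpha]
\]
for every $N$. The second term can be dropped if $N>L/\ell_0$. Thus, at any
fixed precision, the map asymptotically reproduces the whole conductance
distribution of independent disorder whenever $L^{\min\{\alpha,1\}}=o(\omega)$.

\section{Conclusions}

We have replaced the resonance-overlap condition for using the L\'evy Map as a
generator by a necessary and sufficient one. At fixed fine precision, $N$
flights are asymptotically indistinguishable from independent ones exactly
when $N=o(\omega)$, and Eq.~(\ref{main}) gives the order of the error. In that
range the trajectory converges to stable L\'evy motion for all $0<\alpha<2$.
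Along infinite orbits, pattern frequencies have mean error
$O(\omega^{-1/2})$, even at amplitudes where the map is not ergodic.

These results assume exact arithmetic and a uniformly random initial
condition. The constants are large, so the upper bound is uninformative at
$\omega=1$. We have not determined whether the stable limit, which is a weaker
property than independence, persists when $\omega\to\infty$ with
$N\gg\omega$.

\section{Appendix}

\emph{Proof of Eq.~(\ref{sums}).} Write
$\tilde\varphi_n=\varphi(\tilde Y_n,\dots,\tilde Y_{n+r-1})$. By
(\ref{worst}), $\sum_j|\epsilon_j|\le32WS\lambda^{-1/2}$ for every history.
Replacing the arguments of $\tilde\varphi_n$ by independent labels, one at a
time and starting from the last, gives
\[
\bigl|\av{\tilde\varphi_n\mid{\cal F}_{n-1}}\bigr|\le32rWS\lambda^{-1/2}\ .
\]
These conditional means add up to at most $CM\lambda^{-1/2}\le C\sqrt M$.
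Along each residue class of $n$ modulo $r$, the variables
$\tilde\varphi_n-\av{\tilde\varphi_n\mid{\cal F}_{n-1}}$ are martingale
differences bounded by $2$. By Azuma's inequality \cite{A67}, the sum over a
class exceeds $y$ in absolute value with probability at most
$2e^{-y^2/(8M)}$. This proves the first bound. For independent labels the
argument is the same, with $\epsilon_j=0$.

For the second bound, consider the dyadic blocks
${\cal B}=\{n+1,\dots,n+b\}$ obtained by repeatedly halving $\{1,\dots,M\}$.
Let $T_{\cal B}$ be the corresponding part of $T$. Call ${\cal B}$
\emph{clean} if none of $x_n,\dots,x_{n+b+r-2}$ is critical. Sub-blocks of a
clean block are clean. By (\ref{strip}), a block of length $b$ is unclean with
probability at most $Cb/\lambda$. If the full block is clean, then
$T=\tilde T$. By stationarity, the first bound with $b$ in place of $M$
therefore gives
\[
\av{T_{\cal B}^4\,1_{\{{\cal B}\ \rm clean\}}}\le Cb^2\ .
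\]
Let $\Omega$ be the event that the full block is unclean. On $\Omega$, that
block is a disjoint union of unclean singletons and of clean blocks whose
parent is unclean. There are $M/b$ blocks of length $b$, so H\"older's
inequality gives
\[
\av{|T|1_\Omega}\le\frac{CM}\lambda+C\sum_{b=1,2,4,\dots,M/2}\frac Mb\,
\sqrt b\,\Bigl(\frac b\lambda\Bigr)^{3/4}
\le C\sqrt M\,\Bigl(\frac M\lambda\Bigr)^{3/4}\ .
\]
H\"older's inequality gives the same bound for
$\langle|\tilde T|1_\Omega\rangle$, which completes the proof.

\emph{The Standard Map.} Taking $f(u)=2\pi u$ in (\ref{map}) gives the
Standard Map with $K=2\pi\lambda$. To record its positions, let
$v=u+x/2\pi$ modulo one. On the torus the map becomes
\[
w=v_n-\lambda\sin x_n\pmod1\ ,\qquad x_{n+1}=2\pi w\ ,\qquad
v_{n+1}=2w-x_n/2\pi\ .
\]
We repeat Sec.~\ref{joint} with strands $v=h(x)$ and finitely many weights
$\psi_j(w)$. The kick step is unchanged, and $(x_n,w)$ is again uniform. In
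the flight step, the Jacobian factor is $1/2\pi$ and the new slope is
$(2-\xi'/2\pi)/2\pi$. Both have norm less than one, so the bound
(\ref{slope}) holds for each of them with $\beta_j=1$. Hence (\ref{general})
holds with $D=\max_j1/q_j$.

Now let $\phi$ be a $C^1$ function of period one and mean zero, scaled so that
$|\phi'|\le1$. Divide $(0,1]$ into equal cells of length $\eta$, and let
$\phi_i$ be a value of $\phi$ on the $i$th cell. When $w$ lies in that cell,
record $\phi_i\pm2\eta$ with probability
$\frac12\pm[\phi(w)-\phi_i]/(4\eta)$. These weights satisfy (ii). The record
has conditional mean $\phi(w)$ and error at most $3\eta$. So the sum of $N$
errors has mean square at most $9\eta^2N$, both for the map and for
independent uniform positions. For fixed $\eta$, Eq.~(\ref{general}) shows
that the laws of the two sequences of records merge when $N=o(K)$. Letting
$\eta\to0$ afterwards, we find that
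\[
\frac1{\sqrt N}\sum_{n=1}^N\phi(x_n/2\pi)
\]
converges in law to the centered Gaussian of variance $\int_0^1\phi^2$
whenever $N\to\infty$ and $N=o(K)$. The central limit theorem of
Ref.~\cite{BDZ18} is this statement under the condition $N=o(K^{1/4})$.

\end{document}
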